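\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\cf}{cf.\ }
\newcommand{\ud}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Spin}{\mathrm{Spin}}
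\newcommand{\id}{\mathrm{id}}
\newcommand{\Wick}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\title{Existence and uniqueness of the conserved currents of the locally covariant Dirac field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the locally covariant Dirac field in any spacetime dimension $n \geq 2$, coupled to a metric, a gauge connection, and an arbitrary hermitian matrix potential. We construct a parametrix that commutes with the Dirac operator, and obtain a stress-energy tensor and a current that fulfill the Ward identities on all these backgrounds. It is shown that the remaining ambiguity consists exactly of the variations of local Lagrangians and of Chern--Simons terms. This holds among all covariant Wick polynomials whose stress-energy tensor generates the translations of Minkowski space. It remains true if the scaling axiom, which prescribes mass dimension $n$, is weakened to mass dimension at most $2n+1$. This bound is optimal for every $n$.
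\end{abstract}

\section{Introduction}

Since Wald's axiomatic analysis \cite{Wald}, it is known that the renormalized stress-energy tensor of a free field is only determined up to a conserved local curvature tensor. In the locally covariant framework \cite{BFV, HWWick}, this became a statement about Wick powers, and the axioms restrict the ambiguity to polynomials whose mass dimension is the spacetime dimension $n$. One usually takes for granted that these polynomials are variations of local counterterms, so that they can be absorbed in the coupling constants of the background Lagrangian. For $n=4$, this can be checked by listing all candidates.

The stress-energy tensor of the Dirac field in four dimensions was studied by Dappiaggi, Hack and Pinamonti \cite{DHP}. Zahn \cite{Zahn} constructed Wick powers and time-ordered products in any dimension, in the presence of a gauge connection and a scalar Yukawa field, and proved current conservation. His discussion of the stress-energy tensor is restricted to flat connections and constant mass. For $n \neq 4$, its conservation rests on an assumption, which was later removed in \cite{ZahnChiral}. Its ambiguity is classified in \cite{Zahn} for $n=4$.

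In general dimension, the classification runs into Takens' problem \cite{Takens, DeserPang}: is an identically conserved covariant tensor necessarily the variation of an action? Anderson and Pohjanpelto gave a positive answer for tensors with at most third derivatives of the metric \cite{APMetric}, and for translation invariant systems that are polynomial of degree at most $n$ in the fields \cite{APPoly}; see \cite{MPV} for gauge fields. These results do not cover the ambiguities of the stress-energy tensor, which contain up to $n$ derivatives of the metric and are not polynomial in it. Moreover, the answer is negative in general. A.~Navarro and J.~Navarro recently found polynomial counterexamples for the metric in every dimension \cite{NN}.

The aim of this paper is to settle existence and uniqueness for the Dirac field in all dimensions and for all backgrounds of Dirac type. We replace the Yukawa field by an arbitrary hermitian matrix potential, which includes mass matrices, charged and pseudoscalar Yukawa fields, axial vector fields, and tensor fields. We collect the stress-energy tensor, the current, and the Wick square conjugate to the potential in one object $\cT$. We construct a choice $\cT_0$ that fulfills all Ward identities, and prove that the general solution is
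\[
 \cT = \cT_0 + \delta\, (\text{local Lagrangian} + \text{Chern--Simons term}).
\]
The precise statement is Theorem~\ref{thm:Main}. We do not assume that $\cT$ is a Wick ordering of the classical expression. It may be any covariant Wick polynomial that generates translations on Minkowski space. We also admit mass dimensions up to $2n+1$, as is natural if the theory contains a length scale, and show that the statement can fail from $2n+2$ on. In mass dimension $n$, every counterterm is realized by a change of the parametrix, provided that no background field is redundant. Finally, for c-number redefinitions of time-ordered products that respect the higher Ward identities, no bound on the dimension is needed.

Several ingredients have antecedents. Lemma~\ref{lem:Commute} extends an identity of \cite{ZahnChiral} to general potentials, and our parametrix is in the spirit of the DeWitt--Schwinger subtraction, \cf \cite{HackMoretti}. The use of translations to derive integrability goes back to \cite{APPoly}; we combine it with linearized gauge invariance to obtain a bound on the mass dimension. A similar integrability condition occurs in the proofs of perturbative agreement in \cite{HWStress, ZahnBI}. That locally variational covariant equations come from covariant Lagrangians and Chern--Simons terms is due to Anderson \cite{Anderson} for metrics, and is known from local BRST cohomology when gauge fields are present \cite{BDK, BBH}. We include a direct proof in our setting, which uses Gilkey's idea of comparing invariants in different dimensions \cite{Gilkey}.

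We proceed as follows. Section~\ref{sec:Setting} describes the backgrounds, the Ward identities, and the counterterms. In Section~\ref{sec:Quantization}, we construct the parametrix and prove conservation. The ambiguity is determined in Section~\ref{sec:Ambiguity}. An algebraic lemma is proven in Appendix~\ref{app:Koszul}.

\subsection{Notation and conventions}

The signature is $(-,+,\dots,+)$, and $\hbar = 1$. Spinor conventions are those of \cite{Zahn}. The adjoint with respect to the indefinite Dirac product is denoted by $\dagger$, so that $\gamma^{\mu \dagger} = -\gamma^\mu$, and \emph{hermitian} refers to this adjoint. Lie algebras act by anti-hermitian matrices. Definitions are indicated by $\doteq$.

Kernels $K(x,x')$ are written as operators. Thus, for a differential operator $B$, the kernel $BK$ is obtained by acting on $x$, and $KB$ by acting with the transpose on $x'$. We write $[K]$ for the coinciding point limit. A smooth kernel is \emph{flat} if all its derivatives vanish on the diagonal. We set $\Tr K \doteq \int \tr [K] \, \ud_g x$. By partial integration, $\Tr (B_1 B_2 K) = \Tr (B_2 K B_1)$ if $K$ is smooth and one of the $B_i$ has compactly supported coefficients.

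\section{Backgrounds and Ward identities}
\label{sec:Setting}

Let $G$ be a compact Lie group with Lie algebra $\g$, and $\rho$ a unitary representation on a finite dimensional space $V$. Let $\p$ be a real, $\Spin_0 \times G$ invariant vector space of hermitian endomorphisms of $\C^{2^{[n/2]}} \otimes V$. A \emph{background} $X$ consists of an oriented, time-oriented, globally hyperbolic spacetime $(M,g)$ with spin structure, a principal $G$ bundle with connection $A$, and a section $\phi$, the \emph{potential}, of the bundle associated to $\p$. Morphisms are defined as in \cite{Zahn} and preserve $\phi$. On the twisted Dirac bundle $D_\rho M$, we have the operator
\[
 D \doteq - \gamma^\mu \nabla_\mu + \phi = D^\dagger,
\]
with causal propagator $S$. The setting of \cite{Zahn} is $\p = \R\, \id$.

We call the coupling \emph{non-degenerate} if the map
\begin{equation}
\label{eq:Nondeg}
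 (\R^n \otimes \g) \oplus \p \ni (\dot A, \dot \phi) \mapsto - \gamma^\mu \rho(\dot A_\mu) + \dot \phi
\end{equation}
is injective. This only excludes redundant background fields, and is assumed only where stated.

A \emph{covariant polynomial} is a tensor which, in any frame and gauge, is a fixed $\Spin_0 \times G$ equivariant polynomial in the covariant derivatives $\nabla^k R$, $\nabla^k F$, $\nabla^k \phi$ of the Riemann tensor, the field strength, and the potential. These have \emph{dimension} $k+2$, $k+2$, and $k+1$. A \emph{field polynomial} may in addition contain an even number of anticommuting factors $\nabla^k \psi$, $\nabla^k \psi^+$, of dimension $k + \frac{n-1}{2}$.

\subsection{Sources}

Let $v = (\dot g, \dot A, \dot \phi)$ be a compactly supported variation of the background. As in \cite{Zahn, BGM}, the bundles for different metrics are identified by moving orthonormal frames with the endomorphism $-\frac12 \dot g$. Indices of $\dot g$ are raised with $g$. A compactly supported vector field $\xi$ and gauge parameter $\lambda$, together denoted by $\zeta$, generate the variation
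\[
 \delta_\zeta X \doteq \big( 2 \nabla_{(\mu} \xi_{\nu)}, \ \xi^\nu F_{\nu \mu} + \nabla_\mu \lambda, \ \Lie_\xi \phi - [\rho(\lambda), \phi] \big).
\]
Here $\Lie_\xi$ is the Kosmann derivative, i.e., $\nabla_\xi$ minus the action of the antisymmetric part of the endomorphism $\nabla \xi$.

\begin{definition}
A \emph{source} is an expression
\[
 \cT(v) = \int \left( \tfrac12 T^{\mu \nu} \dot g_{\mu \nu} + j^\mu(\dot A_\mu) + \sigma(\dot \phi) \right) \ud_g x,
\]
with $T$ symmetric, defined on all backgrounds. It has \emph{weight} $w$ if $T$ has dimension $w$ and $j$, $\sigma$ have dimension $w-1$. It has \emph{weight at most} $w$ if it is a sum of sources of weights $\leq w$. It is \emph{conserved} if $\cT(\delta_\zeta X) = 0$ for all $X$ and $\zeta$. If the components are real covariant polynomials, we speak of a \emph{c-number source}, and write $\cE$ and $t, r, s$ in place of $\cT$ and $T, j, \sigma$.
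\end{definition}

Explicitly, conservation means that the Ward identities
\begin{equation}
\label{eq:Ward}
\begin{aligned}
 \nabla^\mu (T_{\mu \nu} - \Sigma_{\mu \nu}) & = j^\mu(F_{\nu \mu}) + \sigma(\nabla_\nu \phi), \\
 (\nabla_\mu j^\mu)(\lambda) & = - \sigma([\rho(\lambda), \phi])
\end{aligned}
\end{equation}
hold. The antisymmetric tensor $\Sigma$, defined by $\Sigma^{\mu \nu} \nabla_\mu \xi_\nu = \sigma(\nabla_\xi \phi - \Lie_\xi \phi)$, is absent for scalar potentials.

\subsection{Counterterms}

There are two evident kinds of conserved c-number sources. If $L$ is a real scalar covariant polynomial of dimension $w$, the variation of $\int L \, \ud_g x$ is a conserved source of weight $w$. We denote it by $\delta L$.

The second kind exists for $n = 2q+1$. Combine the Levi-Civita connection and $A$ to a connection $\mathcal A$ with values in $\kk \doteq \mathfrak{so}(n-1,1) \oplus \g$ and curvature $\mathcal F$. For a real, symmetric, $\Spin_0 \times G$ invariant $(q+1)$-linear form $\kappa$ on $\kk$, set
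\begin{equation}
\label{eq:CS}
 \cE_\kappa(v) \doteq \int \kappa( \dot{\mathcal A}, \mathcal F, \dots, \mathcal F),
\end{equation}
with wedge products understood. This is the variation of a Chern--Simons action, and it has weight $n$. For $v = \delta_\zeta X$, the form $\dot{\mathcal A}$ is the sum of $\iota_\xi \mathcal F$ and a covariant differential. The first term does not contribute, as the $(n+1)$-form $\kappa(\mathcal F, \dots, \mathcal F)$ vanishes. Neither does the second, by the Bianchi identity. So $\cE_\kappa$ is conserved. For even $n$, we put $\kappa = 0$.

\section{Quantization}
\label{sec:Quantization}

\subsection{Wick polynomials}

We describe a Hadamard two-point function by the kernel $\omega$ that stands for $\langle \psi^+(x') \psi(x) \rangle$. The opposite ordering is given by $iS - \omega$. Thus $D \omega = \omega D = 0$ and
\begin{equation}
\label{eq:Hadamard}
 \omega^\dagger = \omega, \qquad \WF(\omega) \subset C_-, \qquad \WF(iS - \omega) \subset C_+,
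\end{equation}
where $C_\pm$ are the disjoint positive and negative frequency parts of the lightlike geodesic relation. Such kernels exist on every background \cite{IS}.\footnote{One may also use the deformation argument of \cite[Sec.~3]{Zahn}, switching off the potential in the past.} A \emph{parametrix} assigns to each background a kernel $H$ near the diagonal that fulfills \eqref{eq:Hadamard} and is compatible with morphisms up to flat kernels. Since $C_+ \cap C_- = \emptyset$, the difference $\omega - H$ is smooth.

We need the following properties of the algebra of \cite[Sec.~3]{Zahn}, whose definition is unaffected by the potential. Given $\omega$, its elements are represented by finite sums of alternating multilinear forms on the sections of $D_\rho M \oplus D_\rho^* M$. An element vanishes on-shell, written $\approx 0$, if each of these forms vanishes on solutions of the Dirac equation. The commutators of an even element with the smeared linear fields are its derivatives in the directions of the spatially compact solutions. For a field polynomial $\cW$, the \emph{Wick polynomial} $\Wick{\cW}_H$ is represented by the sum over all ways of contracting pairs of fields with $\omega - H$. In particular, its part of highest degree in the Dirac field is that of $\cW$, and
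\begin{equation}
\label{eq:WickSquare}
 \int \Wick{\psi^+ B \psi}_H \, \ud_g x = \int \psi^+ B \psi \, \ud_g x + \Tr \big( B (\omega - H) \big)
\end{equation}
for any differential operator $B$ with compactly supported coefficients.

\subsection{A parametrix commuting with the Dirac operator}

The operator $P \doteq -D^2$ is normally hyperbolic. Hence there is a unique connection $\tilde \nabla$ such that $P + \tilde \nabla^\mu \tilde \nabla_\mu$ is of order zero. In general, $\gamma^\mu$ is not parallel for this connection. However, the second order part of $[P, D] = 0$ reads
\begin{equation}
\label{eq:Killing}
 \tilde \nabla^{(\mu} \gamma^{\nu)} = 0.
\end{equation}

Let $z(x,x')$ be one quarter of the signed squared geodesic distance, positive at spacelike separation, so that $\nabla^\mu z \nabla_\mu z = z$. The Hadamard coefficients \cite[Ch.~2]{BGP}, divided by $j!$, are the smooth solutions of
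\begin{equation}
\label{eq:Transport}
 (\cR + j) a_j = - P a_{j-1}, \qquad \cR \doteq 2 \nabla^\mu z \, \tilde \nabla_\mu + \nabla^\mu \nabla_\mu z - \tfrac n2,
\end{equation}
with $a_{-1} = 0$ and $[a_0] = \id$. These equations state that the formal series
\[
 K \doteq t^{-n/2} e^{-z/t} \sum_j a_j t^j
\]
solves $(\del_t + P) K = 0$. They are regular singular ordinary differential equations along the geodesics from $x'$. A smooth solution of $(\cR + j) u = 0$ vanishes if $j>0$, and also if $j=0$ and $[u]=0$. The kernel $a_0$ is a scalar multiple of the parallel transport for $\tilde \nabla$, and $[\tilde \nabla a_0] = [\tilde \nabla' a_0] = 0$. The coinciding point limits of $k$ derivatives of $a_j$ are covariant polynomials of dimension $2j+k$.

\begin{lemma}
\label{lem:Commute}
For all $j \geq -1$,
\[
 u_j \doteq D a_j - a_j D + \gamma(\ud z)\, a_{j+1} + a_{j+1}\, \gamma(\ud' z) = 0.
\]
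\end{lemma}

\begin{proof}
We have $DK - KD = t^{-n/2} e^{-z/t} \sum_j u_j t^j$. As $D$ commutes with $P$, this series is annihilated by $\del_t + P$. So the $u_j$ obey \eqref{eq:Transport}, and it suffices to show $u_{-1} = 0$ and $[u_0] = 0$.

Let $c: [0,1] \to M$ be the geodesic from $x'$ to $x$. Then $\nabla z = \frac12 \dot c(1)$ and $\nabla' z = - \frac12 \dot c(0)$. By \eqref{eq:Killing}, $\gamma(\dot c)$ is $\tilde \nabla$-parallel along $c$, which gives $u_{-1} = 0$. Writing $D = - \gamma^\mu \tilde \nabla_\mu + \beta$ with an endomorphism $\beta$, we find $[D a_0] = \beta$ and $[a_0 D] = \tilde \nabla_\mu \gamma^\mu + \beta$. These agree by the trace of \eqref{eq:Killing}.
\end{proof}

For integers $j$ and $z>0$, define
\[
 f_j(z) \doteq
 \begin{cases}
 - \dfrac{(-z)^l}{l!} \Big( \log \dfrac{z}{\Lambda^2} - \sum_{i=1}^l \dfrac1i \Big) & \text{if } l \doteq j + 1 - \frac n2 \in \{0, 1, 2, \dots \}, \\[2ex]
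 \Gamma(\frac n2 - 1 - j) \, z^{j+1-n/2} & \text{otherwise,}
 \end{cases}
\]
with a fixed length $\Lambda$ and Euler's gamma function. The harmonic numbers are included so that
\begin{equation}
\label{eq:fj}
 f_j' = - f_{j-1}
\end{equation}
holds without remainder.

Let $\Delta$ be the causal propagator of $D^2$, so that $S = D \Delta = \Delta D$. We recall the Hadamard construction for normally hyperbolic operators \cite{SV}, \cite[Sec.~3.1]{Zahn}. It provides a kernel $h$ near the diagonal with $\WF(h) \subset C_-$ and $\WF(i \Delta - h) \subset C_+$, which at spacelike separation has the expansion
\begin{equation}
\label{eq:h}
 h \sim c_n \sum_{j \geq 0} a_j f_j(z), \qquad z \downarrow 0.
\end{equation}
Here $c_n$ is a constant, and the expansion is locally uniform and may be differentiated termwise. The usual formula does not contain the harmonic numbers, but including them only adds a smooth kernel.

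The kernel $Dh - hD$ equals $-[D, i \Delta - h]$. Its wave front set thus lies in $C_+ \cap C_-$, so it is smooth. By \eqref{eq:fj}, its expansion at spacelike separation is $c_n \sum_j u_j f_j = 0$. Since the spacelike directions form an open cone, it is flat. For the same reason, $h$ is determined by the above properties up to a flat kernel, and is hence compatible with morphisms. Likewise, $D^2 h$ is smooth, and \eqref{eq:Transport} and \eqref{eq:fj} give
\[
 D^2 h \sim c_n \sum_{j \geq 0} a_j \left( (j - \tfrac n2) f_{j-1} + z f_{j-2} \right) =
 \begin{cases}
 0 & n \text{ odd}, \\
 c_n \sum_{l \geq 0} a_{n/2+l} \frac{(-z)^l}{l!} & n \text{ even}.
 \end{cases}
\]
Taking adjoints preserves $D$, $iS$, and the sets $C_\pm$. We conclude:

\begin{proposition}
\label{prop:H0}
The kernel $H_0 \doteq \frac12 \left( Dh + (Dh)^\dagger \right)$ is a parametrix, and $D H_0 - H_0 D$ is flat. The coinciding point limits of $k$ derivatives of $D H_0$ are covariant polynomials of dimension $n+k$.
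\end{proposition}

\begin{definition}
A parametrix $H_0 + Z$ is \emph{admissible} if the coinciding point limits of $k$ derivatives of the smooth kernel $Z$ are covariant polynomials of dimension $n-1+k$, for all $k$. A \emph{Wick source} is a source whose components are hermitian Wick polynomials for an admissible parametrix. For Wick sources, conservation is understood on-shell.
\end{definition}

These are the redefinitions of the parametrix that the covariance and scaling axioms allow, \cf \cite[Sec.~4]{Zahn}, and \cite{HWWick, KM} for the origin of polynomiality. The class of Wick sources of a given weight is the same for all admissible parametrices.

\subsection{Conservation}

The variation of $D$, regarded as an operator on half-densities, is \cite{BGM}
\[
 \dot D(v) = \tfrac12 \dot g^{\mu \nu} \gamma_\mu \nabla_\nu + \tfrac14 (\nabla_\nu \dot g^{\mu \nu}) \gamma_\mu - \gamma^\mu \rho(\dot A_\mu) + \dot \phi.
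\]
Varying the Dirac action at fixed $\psi$ yields the \emph{canonical source}
\[
 \cT_H(v) \doteq - \int \Wick{\psi^+ B(v) \psi}_H \, \ud_g x, \qquad B(v) \doteq \dot D(v) + \tfrac14 \{ \dot g^\mu_\mu, D \} = B(v)^\dagger.
\]
Its components are the Wick orderings of $j^\mu(\lambda) = \psi^+ \gamma^\mu \rho(\lambda) \psi$, of $\sigma(\dot \phi) = - \psi^+ \dot \phi \psi$, and of the stress-energy tensor used in \cite{Zahn},
\[
 T_{\mu \nu} = \tfrac12 \left( \nabla_{(\mu} \psi^+ \gamma_{\nu)} \psi - \psi^+ \gamma_{(\mu} \nabla_{\nu)} \psi \right) - \tfrac12 g_{\mu \nu} \left( \psi^+ D \psi + (D \psi)^+ \psi \right).
\]
The following lemma extends the redefinition of \cite[Sec.~4.2]{Zahn}.

\begin{lemma}
\label{lem:Realize}
Let $H$ be admissible and $\cE = (t,r,s)$ a c-number source of weight $n$. Assume that $r = s = 0$, or that the coupling is non-degenerate. Then $\cT_H + \cE = \cT_{H'}$ for an admissible $H'$.
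\end{lemma}

\begin{proof}
By \eqref{eq:WickSquare}, $\cT_{H+Z}(v) = \cT_H(v) + \Tr (B(v) Z)$. Take
\[
 Z(x,x') = \Pi(x,x') \left( U(x') + y^\mu U_\mu(x') \right), \qquad y = \exp_{x'}^{-1} x,
\]
where $\Pi$ is the parallel transport for $\nabla$, and $U$, $U_\mu$ are covariant polynomials of dimensions $n-1$ and $n$. Then $\Tr (B(v) Z)$ is the integral of
\[
 \tr \big( (\dot \phi - \gamma^\mu \rho(\dot A_\mu)) U \big) + \tfrac12 (\dot g^{\mu \nu} - g^{\mu \nu} \dot g^\lambda_\lambda) \tr (\gamma_\mu U_\nu) + \tfrac12 t'^{\mu \nu} \dot g_{\mu \nu},
\]
where the symmetric tensor $t'$ is linear in $\nabla U$ and $\phi U$. If $r = s = 0$, put $U=0$. Otherwise, the transpose of \eqref{eq:Nondeg} is surjective. By complete reducibility, it has an equivariant right inverse, which provides a $U$ that reproduces $r$ and $s$. Now put $\tau \doteq t - t'$ and
\[
 U_\nu \doteq \frac{1}{2^{[n/2]} \dim V} \gamma^\mu \left( \tau_{\mu \nu} - \tfrac{1}{n-1} g_{\mu \nu} \tau^\lambda_\lambda \right).
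\]
This gives $\Tr(B(v) Z) = \cE(v)$. As $\cE$ is real and $B(v)$ hermitian, we may replace $Z$ by its hermitian part.
\end{proof}

Let $\cO$ be any differential operator with compactly supported coefficients. The functional $\int \psi^+ [\cO, D] \psi \, \ud_g x$ vanishes on solutions. Hence, by \eqref{eq:WickSquare} and Proposition~\ref{prop:H0},
\begin{equation}
\label{eq:Commutator}
 \int \Wick{\psi^+ [\cO, D] \psi}_{H_0} \ud_g x \approx - \Tr \big( \cO (D H_0 - H_0 D) \big) = 0.
\end{equation}
By covariance of the Dirac operator, $\dot D(\delta_\zeta X) = [\cO, D]$ for $\cO = \Lie_\xi + \frac12 \nabla_\mu \xi^\mu - \rho(\lambda)$. It follows that
\begin{equation}
\label{eq:T0}
 \cT_0(v) \doteq - \int \Wick{\psi^+ \dot D(v) \psi}_{H_0} \ud_g x
\end{equation}
is conserved. Furthermore,
\[
 \cT_{H_0}(v) - \cT_0(v) \approx \tfrac14 \Tr \big( \dot g^\mu_\mu (D H_0 + H_0 D) \big)
\]
is a c-number source of weight $n$ with $r=s=0$. With Lemma~\ref{lem:Realize}, we arrive at:

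\begin{proposition}
\label{prop:Existence}
The Wick source $\cT_0$ is conserved, and $\cT_0 \approx \cT_H$ for an admissible parametrix $H$.
\end{proposition}

\section{The remaining ambiguity}
\label{sec:Ambiguity}

Conservation is a linear condition, so a normalization is needed.

\begin{definition}
A Wick source is \emph{normalized} if it generates translations on Minkowski space with $A = 0$, $\phi = 0$. By this we mean that, for all $f \in C_c^\infty(\R)$, the momenta $\int f(x^0) T^0{}_\mu \, \ud^n x$ have on-shell the same commutators with the linear fields as those of the canonical source.
\end{definition}

Here a spatial cut-off is understood, which drops out of the commutator once it is large enough. The commutators of the canonical source do not depend on the parametrix.

\subsection{Expansion around Minkowski space}

Locally, a background is given by a coframe $e^a_\mu = \delta^a_\mu + b^a_\mu$ on $\R^n$ and the components of $A$ and $\phi$. We write $X = (b, A, \phi)$, so that $X=0$ is Minkowski space. A variation $u$ of these components determines a variation $v$ as above, with $v=0$ for local Lorentz rotations. A c-number source thus becomes a one-form $\cE_X(u)$. Its integrand has no explicit dependence on $x$ and is polynomial in the jet of $X$ and in $(\det e)^{-1}$. In particular, it is determined by its Taylor series at $X=0$.

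From now on, $\zeta$ also includes a local Lorentz rotation $\theta$. The variation $\delta_\zeta X$ is affine in $X$, if we let $\xi$ act by the ordinary Lie derivative on the components, and
\[
 \delta_\zeta 0 = (\del_\mu \xi^a + \theta^a{}_\mu, \ \del_\mu \lambda, \ 0).
\]
We polarize the terms of a Taylor series and insert plane waves $c_l e^{p_l \cdot x}$, called \emph{legs}. Each leg is taken to be of one of three types, to which we attach two numbers:
\[
\begin{array}{c|ccc}
 & \text{metric} & \text{gauge} & \text{potential} \\ \hline
 d_l & 0 & 1 & 1 \\
 \nu_l & 2 & 1 & 0
\end{array}
\]
The number $d_l$ is the dimension of the field. An expression is \emph{transversal} in a leg if it vanishes whenever this leg is of the form $\delta_\zeta 0$. We will use two facts.

\begin{itemize}
\item[(A)] \emph{The lowest nonvanishing Taylor term of a covariant expression is transversal in each leg inserted for $X$.} Indeed, in the covariance identity, the linear part of $\delta_\zeta X$ and the transformation of all other arguments and indices only contribute at higher order.

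\item[(B)] \emph{If $p_l$ is one of the independent momenta, a polynomial that is transversal in leg $l$ vanishes to order $\nu_l$ at $p_l = 0$.} Indeed, its Taylor coefficients in $p_l$ of order less than $\nu_l$ are its values on polynomial fields of degree less than $\nu_l$. But every constant $A$ and every affine $b$ is of the form $\delta_\zeta 0$.
\end{itemize}

Consider a one-form $\cE^{(m)}$ of degree $m$ in $X$, whose coefficients are constant multiples of $e^{Q \cdot x}$ with $Q$ imaginary. Given legs $0, \dots, m$, let $E_i$ be the polarized integrand at $x=0$, with leg $i$ inserted for $u$ and the others for $X$. We regard these \emph{vertices} as polynomials on the affine space $p_0 + \dots + p_m + Q = 0$. If $\cE^{(m)}_u(\del_\mu u) = 0$ for all compactly supported $u$, then polarization and Fourier transformation give
\begin{equation}
\label{eq:Translation}
 \sum_{i=0}^m p_i E_i = 0.
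\end{equation}
The bound $2n+1$ originates in the following lemma.

\begin{lemma}
\label{lem:Count}
Let $E_0, \dots, E_m$ fulfill \eqref{eq:Translation}. Assume that all differences $E_i - E_j$ vanish to order $\nu_l$ at $p_l = 0$, for every $l$. Set $w \doteq \max_i \deg E_i + \sum_l d_l$.
\begin{enumerate}
\item If $Q = 0$ and $w \leq 2n+1$, all $E_i$ coincide. If there is no potential leg, $w \leq 3n+1$ suffices.
\item If $Q \neq 0$ and $w \leq 2n$, all $E_i$ vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the legs so that $d_0$ is maximal, and use $p_1, \dots, p_m$ as coordinates. With $G_i \doteq E_i - E_0$, equation \eqref{eq:Translation} becomes
\[
 \sum_{i=1}^m p_i G_i = Q E_0.
\]
For both claims, it suffices to show that all $G_i$ vanish. Assume they do not, and let $N \doteq \max_i \deg G_i$. Choose a multidegree $(N_1, \dots, N_m)$ in $(p_1, \dots, p_m)$, of total degree $N+1$, that occurs in some $p_i G_i$. The corresponding component of the equation is
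\begin{equation}
\label{eq:Component}
 \sum_{i \in I} p_i \tilde G_i = Q \tilde E_0,
\end{equation}
where $I \neq \emptyset$ is the set of $i$ with $\tilde G_i \neq 0$. For $i \in I$, the polynomial $\tilde G_i$ has degree $N_i - 1 \geq \nu_i$ in $p_i$. Hence
\[
 N + \sum_{l=0}^m d_l \geq d_0 - 1 + \sum_{i \in I} (\nu_i + d_i + 1).
\]
The summand on the right is $2$ for a potential leg and $3$ otherwise. If there is a potential leg, then $d_0 = 1$.

Suppose that the right hand side of \eqref{eq:Component} vanishes. Then $|I| \geq n+1$, as $n$ generic vectors are linearly independent. So $w \geq 2n+2$ if there is a potential leg, and $w \geq 3n+2$ if there is none.

Suppose that it does not vanish. Then $Q \neq 0$ lies in the span of $|I|$ generic vectors, so $|I| \geq n$. Moreover, $\deg E_0 \geq N+1$. So $w \geq \min(2n+1, 3n) = 2n+1$. In each case we have a contradiction to the hypotheses.
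\end{proof}

\subsection{Reduction to c-numbers}

\begin{lemma}
\label{lem:OnShell}
Let $\cW$ be a field polynomial of degree $k>0$ in the Dirac field that vanishes on all solutions, on all backgrounds. Then $\Wick{\cW}_{H_0} \approx \Wick{\cW'}_{H_0}$ for a field polynomial $\cW'$ of degree $k-2$ and of the same dimension.
\end{lemma}

\begin{proof}
Contraction with $\gamma^\mu$ maps the symmetric tensor-spinors of rank $l$ onto those of rank $l-1$. Choose an equivariant right inverse. Then $\nabla^l \psi$ is the sum of a symmetric $\gamma$-traceless part, a linear function of $\nabla^{l-1} D \psi$, and lower derivatives with covariant coefficients. The same holds for $\psi^+$. By solvability of the Cauchy problem, the $\gamma$-traceless parts of a solution can be freely prescribed at a point, up to any finite order. Expressing $\cW$ in these variables, we see that it is a sum of terms each containing a factor $\nabla^l D \psi$ or its conjugate.

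Upon Wick ordering, this factor is either left uncontracted, so that the term vanishes on-shell, or it is contracted with another factor. As $D \omega = \omega D = 0$, that contraction is a coinciding point limit of derivatives of $D H_0$ or $H_0 D$. By Proposition~\ref{prop:H0}, it is a covariant polynomial of the correct dimension. The remaining contractions Wick order the other $k-2$ factors.
\end{proof}

\begin{proposition}
\label{prop:cNumber}
Let $\cT$ be a conserved, normalized Wick source of weight at most $2n+1$. Then $\cT \approx \cT_0 + \cE$ for a conserved c-number source $\cE$ of weight at most $2n+1$.
\end{proposition}

\begin{proof}
Write $\cT - \cT_0 \approx \Wick{\cW}_{H_0}$, and let $\cW_k$ be the part of $\cW$ of highest degree $k$ in the Dirac field. By Lemma~\ref{lem:OnShell} and induction, it suffices to show that $\cW_k$ vanishes on solutions if $k \geq 2$. We know that $\cW_k$ is conserved when evaluated on solutions $\psi_1, \dots, \psi_k$. By the normalization, its momenta vanish on spatially compact solutions on Minkowski space.

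Let $u$ be compactly supported. For small $\tau$, $X = \tau u$ is a background on $\R^n$. Given spatially compact solutions $\psi_j$ for $X=0$, let $\psi_j^\tau$ be the solutions for $X = \tau u$ that agree with them in the past. They depend smoothly on $\tau$. Take $\xi = \chi(x^0) \del_\mu$, where $\chi \in C_c^\infty(\R)$ equals $1$ on an open interval containing the time range of $\supp u$, and cut it off in space outside the supports of $u$ and the solutions. Near $\supp u$, we have $\delta_\zeta X = \tau \del_\mu u$. The remaining contribution to the Ward identity is $\int \chi'(x^0) T^0{}_\mu \, \ud^n x$. It consists of momenta of the incoming and outgoing Minkowski solutions, and thus vanishes. Hence
\begin{equation}
\label{eq:Scattering}
 (\cW_k)_{\tau u}(\del_\mu u)[\psi_1^\tau, \dots, \psi_k^\tau] = 0.
\end{equation}

Use the Dirac equation to eliminate all time derivatives of the Dirac field from $\cW_k$. The result is rational in the jet of $X$ and regular at $X=0$. Suppose that it is nonzero, and let $\cE^{(m)}$ be its lowest Taylor term in $X$. We evaluate $\cE^{(m)}$ on Minkowski solutions. It is then transversal in the legs inserted for $X$, by (A), and in the leg inserted for $u$, by conservation. The lowest order of \eqref{eq:Scattering} gives $\cE^{(m)}_u(\del_\mu u) = 0$. This holds for all Minkowski solutions, as each of them agrees near $\supp u$ with a spatially compact one.

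Plane wave solutions with generic spatial momenta span all spatial jets. So we can choose plane waves $\psi_j$, with total momentum $Q \neq 0$, for which $\cE^{(m)} \neq 0$. The Dirac fields account for a dimension of at least $n-1$. The vertices therefore fulfill
\[
 \deg E_i + \sum_l d_l \leq (2n+1) - (n-1) = n+2 \leq 2n.
\]
By (B) and the second part of Lemma~\ref{lem:Count}, they all vanish, which is a contradiction.
\end{proof}

\subsection{Integrability}

A c-number source is \emph{closed} if it fulfills the Helmholtz condition
\[
 \Omega_X(u, u') \doteq \del_u \cE_X(u') - \del_{u'} \cE_X(u) = 0,
\]
where $\del_u$ is the derivative with respect to $X$ in the direction $u$. The sources $\delta L$ and $\cE_\kappa$ are closed.

\begin{proposition}
\label{prop:Closed}
Every conserved c-number source of weight at most $2n+1$ is closed. For $\p = 0$, this holds up to weight $3n+1$.
\end{proposition}

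\begin{proof}
For compactly supported $u$, apply conservation at $X = \tau u$ to a vector field that equals $\del_\mu$ near $\supp u$. Outside of $\supp u$, the tensor $t^{\alpha \beta}$ is constant, so the terms with $\del_\alpha \xi_\beta$ integrate to zero. Thus $\cE_{\tau u}(\del_\mu u) = 0$, and the vertices of every Taylor term of $\cE$ fulfill \eqref{eq:Translation} with $Q=0$.

As $\cE$ is covariant and conserved, $\Omega$ is covariant, and Cartan's formula gives $\Omega_X(\delta_\zeta X, u') = 0$. Suppose that $\Omega \neq 0$, and let its lowest Taylor term have degree $m-1$. By (A) and the last identity, this term is transversal in all $m+1$ legs. Its polarizations are the differences $E_i - E_j$ of the vertices of $\cE^{(m)}$. By (B) and the first part of Lemma~\ref{lem:Count}, they vanish, which is a contradiction.
\end{proof}

It remains to find a covariant Lagrangian. The only difficult case is the one relevant for Wick powers, $w=n$. As noted in the introduction, results of this type go back to \cite{Anderson, BDK, BBH}.

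\begin{proposition}
\label{prop:Lagrangian}
Every closed, conserved c-number source of weight $w$ is of the form $\delta L + \cE_\kappa$, with $L$ of dimension $w$. The form $\kappa$ is unique, and vanishes unless $w = n$ and $n$ is odd.
\end{proposition}

\begin{proof}
\emph{Step 1: Scaling.} Let $\Theta$ generate the constant rescalings of $\phi$, or those of the coframe. If $\cE$ is homogeneous of degree $c \neq 0$ under $\Theta$, Cartan's formula gives $c\, \cE = \delta L$, where $L$ is the integrand of $\cE(\Theta)$. In the two cases, $L = s(\phi)$ and, for $s=0$, $L = t^\mu_\mu$. The rescaling of $\phi$ commutes with $\delta_\zeta$, so the corresponding homogeneous components of $\cE$ are separately closed and conserved. This leaves the component with $s=0$ and $t$, $r$ independent of $\phi$. It has degree $n-w$ under rescalings of the coframe. Hence we may assume $\p = 0$ and $w=n$.

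By Weyl's theorem \cite{Weyl}, $\cE$ is the sum of an \emph{even} part, in which all spacetime indices are contracted with the metric, and an \emph{odd} part, which in addition contains one volume form. Lie algebra indices are contracted with $G$ invariant tensors. Reversing the orientation shows that both parts are closed and conserved.

For transversal expressions, it suffices to consider the legs
\[
 \dot g = \eps_l \otimes \eps_l \, e^{p_l \cdot x}, \qquad \dot A = \eps_l \otimes \lambda_l \, e^{p_l \cdot x},
\]
with $\eps_l, p_l \in \C^n$ and $\lambda_l \in \g$. Transversality implies invariance under $\eps_l \mapsto \eps_l + c p_l$. Lowest Taylor terms are $O(n, \C)$ equivariant, up to a factor of the determinant in the odd case. Since $\nu_l + d_l = 2$, (A) and (B) imply:
\begin{itemize}
\item[(C)] If the lowest Taylor term of a covariant polynomial in $g$ and $A$ has degree $q$, then the dimension is at least $2q$.
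\end{itemize}

\emph{Step 2: The even part.} The number of indices of $\nabla^k R$ and of $\nabla^k F$ equals the dimension modulo $2$. So the even part vanishes for odd $n$. For even $n$, use the same contraction formulas to define a source $\tilde \cE = (\tilde t, \tilde r)$ of weight $n$ in $n+1$ spacetime dimensions. We claim that it is conserved.

The violations of \eqref{eq:Ward} are covariant polynomials of dimensions $n+1$ and $n$, and they vanish on product backgrounds $M \times \R$. Suppose that one of them is nonzero. By (C), and as $n$ is even, its lowest Taylor term depends on $2q \leq n$ vectors $\eps_l, p_l \in \C^{n+1}$. Generically, these lie in a non-degenerate hyperplane, which can be moved to $\C^n$ by an element of $O(n+1, \C)$. There the term vanishes, so it vanishes identically. This proves the claim.

By Proposition~\ref{prop:Closed} and Step~1, both applied in dimension $n+1$, we get $\tilde \cE = \delta \tilde L$ with $\tilde L = \tilde t^\mu_\mu$. Restricting to product backgrounds yields $\cE = \delta L$.

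\emph{Step 3: The odd part.} Let $\cE$ be odd and nonzero, with lowest Taylor term of degree $q$. As $\cE$ is closed, the vertices of this term have a common value $E$, which is symmetric and transversal in the legs $0, \dots, q$. It depends on the $2q+1$ vectors $\eps_0, \dots, \eps_q, p_1, \dots, p_q$. If $2q+1 < n$, these are generically fixed by a reflection, which forces $E=0$. Together with (C), this leaves $n = 2q$ and $n = 2q+1$.

Let $n = 2q$. By (B), $n - \sum_{l \geq 0} d_l = \deg E \geq \sum_{l \geq 1} \nu_l$. Hence $d_0 = 0$, and for $l \geq 1$ the degree of $E$ in $p_l$ is exactly $\nu_l$. This is also its degree in $\eps_l$. The operators $p_l \cdot \del_{\eps_l}$ and $\eps_l \cdot \del_{p_l}$ generate an $\mathfrak{sl}_2$, for which $E$ is a highest weight vector of weight zero. So $\eps_l \cdot \del_{p_l} E = 0$. Transversality in leg $0$ reads $\sum_{l \geq 1} p_l \cdot \del_{\eps_0} E = 0$. The summands have different multidegrees, so each of them vanishes. Taking commutators, we also get $\eps_l \cdot \del_{\eps_0} E = 0$. The $n$ vectors $\eps_l, p_l$, $l \geq 1$, generically span $\C^n$. Thus $E$ is independent of $\eps_0$, and so $E=0$. Hence there is no odd part for even $n$.

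Let $n = 2q+1$. By Weyl's theorem,
\[
 E = \det(\eps_0, p_1, \eps_1, \dots, p_q, \eps_q) \, f,
\]
with $f$ invariant under $O(n, \C)$. On $\sum_l p_l = 0$, the determinant is symmetric in the legs and invariant under $\eps_l \mapsto \eps_l + c p_l$. So the same is true for $f$. Moreover, $f$ is linear in $\eps_l$ for metric legs and independent of $\eps_l$ for gauge legs. Its degree in the momenta is the number of metric legs.

We claim that $f$ is a multilinear function of elements $k_0, \dots, k_q \in \kk_\C$, where $k_l \doteq p_l \wedge \eps_l$ for metric legs and $k_l \doteq \lambda_l$ for gauge legs. If all legs are metric, this is Lemma~\ref{lem:Koszul}. Otherwise, eliminate the momentum of a gauge leg. For each metric leg, $f$ vanishes at $\eps_l = p_l$, and hence has no term of degree zero in $p_l$. Counting degrees, it is bilinear and antisymmetric in each such pair $(p_l, \eps_l)$, and independent of the other momenta. This proves the claim.

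Averaging over permutations, over $G$, and over a compact form of $O(n, \C)$, and taking the real part, we obtain $f = \kappa(k_0, \dots, k_q)$ with $\kappa$ real, symmetric, and invariant. The linearized spin connection of a metric leg is a fixed nonzero multiple of $\eps_l \otimes (p_l \wedge \eps_l) e^{p_l \cdot x}$. We absorb this factor in $k_l$. Then the Taylor series of \eqref{eq:CS} starts in degree $q$, with the vertex
\begin{equation}
\label{eq:CSVertex}
 q! \, \det(\eps_0, p_1, \eps_1, \dots, p_q, \eps_q) \, \kappa(k_0, \dots, k_q).
\end{equation}
Therefore, $\cE - \cE_{\kappa / q!}$ is odd, closed, and conserved, and has no Taylor term of degree $\leq q$. By (C), it vanishes.

\emph{Step 4: Uniqueness.} Let $n = 2q+1$ and $\cE_\kappa = \delta L$. We may assume that $L$ has dimension $n$ and is independent of $\phi$. Counting indices, $L$ is odd. By (C), its lowest Taylor term would depend on fewer than $n$ vectors, so $L=0$. Thus $\kappa(k_0, \dots, k_q) = 0$ on $\sum_l p_l = 0$, by \eqref{eq:CSVertex}. If one leg is a gauge leg, the other momenta are unconstrained. So $\kappa$ vanishes whenever one argument lies in $\g$. If all legs are metric, eliminate $p_0$ and take the part quadratic in $p_1$:
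\[
 \kappa(p_1 \wedge \eps_0, p_1 \wedge \eps_1, p_2 \wedge \eps_2, \dots) = 0.
\]
So the tensor $\kappa_{a_0 b_0 \dots a_q b_q}$ is antisymmetric in $a_0, a_1$, and by symmetry in any $a_i, a_j$. It is also antisymmetric in each pair $a_i, b_i$. Hence it is totally antisymmetric in $n+1$ indices, and vanishes.
\end{proof}

\subsection{The classification}

To see that the bound on the weight is needed, take $G$ trivial, $V = \C^{n+2}$, and for $\p$ the real diagonal matrices on $V$. This is a non-degenerate coupling, describing $n+2$ flavors with variable masses $m_0, \dots, m_{n+1}$. For $k \geq 1$, consider
\begin{equation}
\label{eq:Counter}
 \cE(v) \doteq \int m_{n+1}^k \sum_{i=0}^n (-1)^i \dot m_i \, \ud m_0 \wedge \dots \wedge \widehat{\ud m_i} \wedge \dots \wedge \ud m_n.
\end{equation}
Jacobians of this type are familiar in Takens' problem, \cf \cite{NN} and the references given there. The source \eqref{eq:Counter} has weight $2n+1+k$. For $\dot m_i = \xi^\mu \del_\mu m_i$, the sum is the contraction of $\xi$ with an $(n+1)$-form, so $\cE$ is conserved. The coefficient of $\dot m_0$ depends on $m_{n+1}$, whereas the coefficient of $\dot m_{n+1}$ is zero. So $\cE$ is not closed.

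The components of fixed weight of a conserved c-number source are separately conserved. Combining Propositions~\ref{prop:Existence}, \ref{prop:cNumber}, \ref{prop:Closed}, and \ref{prop:Lagrangian} with Lemma~\ref{lem:Realize} and this example, we obtain our main result.

\begin{theorem}
\label{thm:Main}
Let $n \geq 2$, and let $G$, $\rho$, and $\p$ be arbitrary.
\begin{enumerate}
\item There is an admissible parametrix whose canonical source fulfills the Ward identities \eqref{eq:Ward} on all backgrounds. On-shell, this source equals $\cT_0$, as defined in \eqref{eq:T0}.
\item A normalized Wick source $\cT$ of weight at most $2n+1$ is conserved if and only if
\begin{equation}
\label{eq:Main}
 \cT \approx \cT_0 + \delta L + \cE_\kappa,
\end{equation}
with a real scalar covariant polynomial $L$ of dimension at most $2n+1$ and, for odd $n$, a Chern--Simons term $\cE_\kappa$. Both $\delta L$ and $\kappa$ are uniquely determined.
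\item For a non-degenerate coupling, the conserved canonical sources of admissible parametrices are precisely the sources \eqref{eq:Main} with $L$ of dimension $n$.
\item For every $n$, there is a non-degenerate coupling for which the second statement fails if $2n+1$ is replaced by any larger integer.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\p = \R\,\id$ and $n=4$, the Lagrangians of dimension $4$ are, up to terms with vanishing variation, the linear combinations of
\[
 R^2, \quad R_{\mu \nu} R^{\mu \nu}, \quad k(F_{\mu \nu}, F^{\mu \nu}), \quad \nabla_\mu m \nabla^\mu m, \quad R m^2, \quad m^4,
\]
where $\phi = m$, $R$ now denotes the scalar curvature, and $k$ is an invariant symmetric bilinear form on $\g$. If $k$ is unique up to a factor, the current is unique up to multiples of the external current, as found in \cite{Zahn}. In higher dimensions there are further possibilities, for instance from $m^2 k(F_{\mu \nu}, F^{\mu \nu})$ for $n=6$.

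Propositions~\ref{prop:Closed} and \ref{prop:Lagrangian} do not involve the Dirac field. Hence they also determine the curvature ambiguity in Wald's uniqueness theorem for other fields, in every dimension. A constant mass is included by treating the coefficient of each power of $m$ separately. For $n=4$, this reproduces the four terms of \cite[Sec.~4.2]{Zahn}.
\end{remark}

\begin{remark}
For a Weyl variation $v = (2fg, 0, -f\phi)$, one has $\dot D(v) = - \frac12 \{ f, D \}$. So for $\cT_0$, the trace $T^\mu_\mu - \sigma(\phi)$ is on-shell a c-number, which vanishes for odd $n$. On such $v$, the counterterms of weight $n$ only involve derivatives of $f$. In every dimension, conservation therefore fixes the trace anomaly up to the divergence of a covariant polynomial.
\end{remark}

\begin{remark}
The bound $2n+1$ is optimal as a bound for all couplings. We do not determine the optimal bound for each particular coupling. For the metric alone, the first conserved source that is not closed has weight at least $3n+2$, by Proposition~\ref{prop:Closed}, and at most $2n(n+3)+2$, by \cite{NN}.
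\end{remark}

\subsection{Time-ordered products}

Finally, we show that sources like \eqref{eq:Counter} are incompatible with the higher Ward identities. Consider the generating series of the time-ordered products of the quadratic interaction that changes the background from $X$ to $X+u$. The higher Ward identities state that it is on-shell invariant under the variation $\delta_\zeta(X+u)$ of $u$, at fixed $X$. We do not construct such time-ordered products here, but only determine their c-number ambiguity.

A redefinition by c-numbers multiplies the series by $e^{i C_X(u)}$. Here $C = \sum_{k \geq 1} C^{(k)}$ is a formal series, and $C^{(k)}_X(u)$ is the integral of a real covariant polynomial that is in addition of degree $k$ in $u$ and its covariant derivatives. The redefinition preserves the identities if and only if $C$ itself is invariant.

\begin{proposition}
Let $C$ be invariant, and of any fixed dimension. Then there is a source $\cE = \delta L + \cE_\kappa$ such that, as a formal series in $u$,
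\[
 C_X(u) = \int_0^1 \cE_{X + \tau u}(u) \, \ud \tau.
\]
\end{proposition}

\begin{proof}
Write $C$ as a function $C(X,Y)$ of $X$ and $Y \doteq X+u$, and expand around $X = Y = 0$. Each order is a translation invariant, local, polynomial functional. Take $X$ and $Y$ compactly supported, and $\xi = \del_\mu$ near their supports. Outside of the supports, only the linear term of $C$ contributes to the invariance condition, and it integrates to zero. So $C$ does not change if $Y$ alone is translated. Translating until the supports are disjoint gives $C(X,Y) = C(X,0) + C(0,Y)$. As $C(X,X)=0$, this means
\[
 C(X,Y) = J(Y) - J(X), \qquad J \doteq C(0, \cdot).
\]
Hence $\cE \doteq C^{(1)}$ is the variation of $J$, order by order, and so it is closed. It is conserved by the invariance condition at $u=0$. The claim follows from Proposition~\ref{prop:Lagrangian}.
\end{proof}

\appendix

\section{A lemma on transversal polynomials}
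\label{app:Koszul}

The following is an instance of the covariant Poincar\'e lemma, \cf \cite{BDK, BBH}.

\begin{lemma}
\label{lem:Koszul}
Let $n = 2q+1$. Let $f$ be an $O(n, \C)$ invariant polynomial in $\eps_0, \dots, \eps_q$ and in momenta subject to $p_0 + \dots + p_q = 0$. Assume that $f$ is linear in each $\eps_l$, is homogeneous of degree $q+1$ in the momenta, and vanishes whenever $\eps_l = p_l$ for some $l$. Then $f$ is a multilinear function of $p_0 \wedge \eps_0, \dots, p_q \wedge \eps_q$.
\end{lemma}

\begin{proof}
Let $\cM$ be the $\C[p]$ module of polynomials in $p, \eps \in \C^n$ that are linear in $\eps$ and vanish for $\eps = p$. There is an $O(n, \C)$ equivariant exact sequence
\begin{equation}
\label{eq:Exact}
 0 \to \cM \to \C[p] \otimes \C^n \to \C[p] \to \C \to 0.
\end{equation}
On tensor products over $\C$, let $\C[p]$ act by the total momentum. For a module $\mathcal N$, let $H_i(\mathcal N)$ be the homology of the Koszul complex $\wedge^\bullet \C^n \otimes \mathcal N$, whose differential is the contraction with the momentum. It vanishes for $i \geq 1$ if $\mathcal N$ is free. The module $\C[p] \otimes \mathcal N$ is always free, as one sees by using the total momentum as the variable in the first factor. Tensoring \eqref{eq:Exact} with $\mathcal N$ thus gives $H_i(\cM \otimes \mathcal N) \simeq H_{i+2}(\mathcal N)$ for $i \geq 1$. By iteration,
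\[
 H_1(\cM^{\otimes q}) \simeq H_{2q+1}(\C) = \wedge^n \C^n.
\]
This isomorphism is equivariant, and the right hand side contains no nonzero $O(n, \C)$ invariant element.

Now write $f = \eps_{0 \mu} J^\mu$, with $J^\mu \in \cM^{\otimes q}$. As $p_{0 \mu} J^\mu = 0$, $J$ is an invariant cycle, and hence a boundary. So $J^\mu = p_{0 \nu} B^{\mu \nu}$, with $B^{\mu \nu} \in \cM^{\otimes q}$ antisymmetric and of degree $q$ in the momenta. The module $\cM$ has no elements of degree zero, and its elements of degree one are the linear functions of $p \wedge \eps$. Therefore, $B$ is multilinear in $p_1 \wedge \eps_1, \dots, p_q \wedge \eps_q$.
\end{proof}

\end{document}
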